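\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathfrak R_+}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\lz}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\pa}{\partial}

\begin{document}

\title[Product Hardy spaces for Bessel Schr\"odinger operators]
{A short proof of the characterizations of product Hardy spaces associated with Bessel Schr\"odinger operators}
\author{Claude}
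\date{Autonomous unpublished manuscript}

\begin{abstract}
Betancor, Duong, Li, Wick and Yang proved that square functions, maximal functions and Riesz transforms all define the same product Hardy space for the operator $-d^2/dx^2+(\lz^2-\lz)/x^2$, $\lz>1$. We give a short proof whose only outside ingredients are classical one-variable facts. One kernel estimate compares all the Bessel operators involved with Euclidean ones, and the only step that is not an iteration of one-variable inequalities is a weighted form of Green's formula. The proof also identifies the space with the odd part of the Chang--Fefferman space. Apart from the area function built from the full gradient, where we take $\lz\ge1$, it covers every $\lz>0$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Membership in the real Hardy space $H^1(\R)$ can be tested with a maximal function, with a square function, or with the Hilbert transform \cite{FS}. The same is true on $\R\times\R$, by the work of Gundy and Stein \cite{GS}, Chang and Fefferman \cite{CF} and Merryfield \cite{Me}. Here the Laplacian is replaced by the operator of Muckenhoupt and Stein \cite{MS} on $\R_+=(0,\infty)$,
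\[
S_\lz=-\frac{d^2}{dx^2}+\frac{\lz^2-\lz}{x^2}=A_\lz^*A_\lz,
\qquad A_\lz=\frac d{dx}-\frac\lz x,\qquad \lz>0,
\]
in the usual self-adjoint realization, diagonalized by the Hankel transform. Its one-variable Hardy space was studied by Betancor, Dziuba\'nski and Torrea \cite{BDT}, and its product Hardy space by Betancor, Duong, Li, Wick and Yang \cite{BDLWY}. Our purpose is to give a short proof of the main theorem of \cite{BDLWY}.

Write $\Q=\R_+\times\R_+$ and
\[
W_t=e^{-t^2S_\lz},\qquad P_t=e^{-t\sqrt{S_\lz}},\qquad R_\lz=A_\lz S_\lz^{-1/2}.
\]
The Riesz transform $R_\lz$ is an isometry of $L^2(\R_+)$. For $x>0$ let $\Gamma(x)=\{(y,t):y>0,\ |x-y|<t\}$, and for $x\in\Q$ let $\Gamma(x)=\Gamma(x_1)\times\Gamma(x_2)$. Given $f\in L^2(\Q)$ and $T=W$ or $T=P$, put $u(y,t)=(T_{t_1}\otimes T_{t_2})f(y)$ and
\begin{align*}
gf(x)&=\Big(\int_0^\infty\!\!\int_0^\infty|\pa_{t_1}\pa_{t_2}u(x,t)|^2\,t_1t_2\,dt\Big)^{1/2},
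&\cR f(x)&=\sup_{t_1,t_2>0}|u(x,t)|,\\
Sf(x)&=\Big(\iint_{\Gamma(x)}|\pa_{t_1}\pa_{t_2}u(y,t)|^2\,dy\,dt\Big)^{1/2},
&\cN f(x)&=\sup_{\Gamma(x)}|u|.
\end{align*}
A subscript $h$ indicates $T=W$, and a subscript $P$ indicates $T=P$. The area function $S_u$ is defined like $S_P$, with $\nabla_{t_1,y_1}\nabla_{t_2,y_2}$ in place of $\pa_{t_1}\pa_{t_2}$. Thus there are five \emph{square functions} $g_h,g_P,S_h,S_P,S_u$ and four \emph{maximal functions} $\cR_h,\cR_P,\cN_h,\cN_P$. \emph{Whenever $S_u$ is concerned we assume $\lz\ge1$; otherwise $\lz>0$ is arbitrary.}

Let $f_o$ be the extension of $f$ that is odd in each variable, and let $\cH$ be the Hilbert transform, with multiplier $-i\operatorname{sgn}\xi$. Set
\[
\|f\|_{Riesz}=\sum_{j,k\in\{0,1\}}\|(R_\lz^j\otimes R_\lz^k)f\|_{L^1(\Q)},\qquad
\|f\|_o=\sum_{j,k\in\{0,1\}}\|(\cH^j\otimes\cH^k)f_o\|_{L^1(\R^2)}.
\]

\begin{defn}
For a square function or maximal function $\cG$, the space $H^1_\cG(\Q)$ is the completion of $\{f\in L^2(\Q):\|\cG f\|_1<\infty\}$ in the norm $\|\cG f\|_1$. The space $H^1_{Riesz}(\Q)$ is obtained in the same way from $\|f\|_{Riesz}$.
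\end{defn}

The following two theorems contain Theorems 1.6 and 1.8 of \cite{BDLWY}, which are proved there for $\lz>1$.

\begin{thm}\label{main}
For each of the nine operators $\cG$ above and every $f\in L^2(\Q)$,
\[
\|\cG f\|_1\approx\|f\|_{Riesz}\approx\|f\|_o .
\]
Hence all the spaces $H^1_\cG(\Q)$ are equal to $H^1_{Riesz}(\Q)$, with equivalent norms.
\end{thm}

\begin{thm}\label{main2}
This common space is $H^1_o(\Q)=\{f\in L^1(\Q):\|f\|_o<\infty\}$.
\end{thm}

The quantity $\|f\|_o$ is the Hilbert transform norm of $f_o$ in the Chang--Fefferman space $H^1(\R\times\R)$. We use nothing from the theory of that space.

\begin{rem}
The heat versions of the definitions are printed in \cite{BDLWY} with $e^{-tS_\lz}$. For $g_h$ and $\cR_h$ this changes at most a constant factor. On the cones $|x_j-y_j|<t_j$ one has to read $e^{-t^2S_\lz}$, the normalization that appears in Theorem 3.5 there. Otherwise, for $f\ne0$ and large $r$, the region $t_j\approx r^2$, $y_j\approx r$ would give $\|\cN_hf_r\|_1\gtrsim r^2$ and $\|S_hf_r\|_1\gtrsim r$ for the dilates $f_r=r^{-2}f(\cdot/r)$, whose Riesz norms do not depend on $r$.
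\end{rem}

The proof in \cite{BDLWY} uses an operator-adapted product atomic decomposition (and with it Journ\'e's lemma), finite propagation speed, a frame decomposition, a Bessel version of Merryfield's lemma, and subharmonicity for a generalized Cauchy--Riemann system. None of these is needed below. Parts of the theorem have since been placed in general frameworks: see \cite{DHL} for the comparison of square functions with each other, and \cite{GKP} for that of maximal functions with each other. The passage from maximal functions to square functions is usually made through distribution function inequalities, as in \cite{GS,Me,CFLY} and the recent papers \cite{LLSY,LLWW}. We make it with a single weighted $L^2$ estimate.

Several of our devices are borrowed. Comparing Bessel operators with classical ones modulo positive kernels is the method of \cite{BDT,BCFR} in one variable, and \cite[Section 6]{BDLWY} applies it to the Riesz transforms. Iterating Hilbert-valued inequalities is standard (see \cite{Tr}); it is combined with random signs for product Schr\"odinger Hardy spaces in \cite{He}. Lemma \ref{lower} joins the vector-valued treatment of the $g$-function in \cite{FS} to the martingale proof of Fefferman's inequality in \cite{Ga}. Applying Green's formula in one variable after the other goes back to \cite{MM,GS}. The argument closest to our Step 3 in Section \ref{s4} is that of \cite{CFLY}, where the weight is a function of the Poisson integral of the indicator of a level set. Dividing by a majorant instead of using level sets is modelled on the martingale arguments of \cite{Ga}.

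The paper is arranged as follows. Section \ref{s2} lists the classical facts that we use and proves the kernel estimate. In Section \ref{s3} we show that, for every square function $\cG$ and $f\in L^2(\Q)$,
\begin{equation}\label{key1}
\|\cG f\|_1\approx\|f\|_{Riesz}\approx\|f\|_o .
\end{equation}
In Section \ref{s4} we show that, for every maximal function $\cM$ and $f\in L^2(\Q)$,
\begin{equation}\label{key2}
\|f\|_o\ls\|\cM f\|_1\ls\|f\|_o .
\end{equation}
Together these are Theorem \ref{main}. Theorem \ref{main2} is deduced in Section \ref{s5}.

Constants in $\ls$ and $\approx$ depend only on $\lz$, and norms may be infinite. The one-variable versions of the nine operators are denoted by the same letters. A superscript displays the value of $\lz$ when necessary. The superscript $e$ denotes the Euclidean version on $\R$ or $\R^2$, formed with full cones and the kernels
\[
\gamma_t(x)=(4\pi t^2)^{-1/2}e^{-x^2/4t^2},\qquad p_t(x)=\frac{t}{\pi(t^2+x^2)}.
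\]
Finally, $M$ is the Hardy--Littlewood maximal operator, $M_j$ is $M$ acting in $x_j$, and $\HH=\R\times(0,\infty)$.

\section{Heat kernel and Poisson kernel comparisons}\label{s2}

\subsection{Classical facts on the line}
Besides the maximal theorem and Khintchine's inequality we use the following. Here $\nabla=(\pa_x,\pa_t)$.

\begin{enumerate}
\item[(C1)] For $f\in L^2(\R)$, each of the five square functions satisfies $\|\cG^ef\|_1\ls\|f\|_1+\|\cH f\|_1$. (They are norms of Hilbert-valued Calder\'on--Zygmund operators, so they map $H^1(\R)$ to $L^1$; see \cite{FS}, \cite[Ch.~III]{St2}.)

\item[(C2)] The map $f\mapsto(\int_0^\infty|\nabla(p_t*f)|^2t\,dt)^{1/2}$ is bounded on $L^4(\R)$, also for Hilbert-valued $f$ \cite[Ch.~II and IV]{St1}.

\item[(C3)] If $|b|\le1$, then $|t\nabla(p_t*b)|^2\,dy\,dt/t$ is a Carleson measure of norm $\ls1$. If $\nu$ is any Carleson measure of norm $\ls1$ and $G\ge0$ is a Borel function on $\HH$, then $\int G\,d\nu\ls\int_\R\sup_{|x-y|<t}G(y,t)\,dx$ \cite[Ch.~II and IV]{St2}.

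\item[(C4)] For $\phi\in L^2_{loc}(\HH)$, by \cite[Proposition 2.1]{AHM},
\[
\int_\R\Big(\int_0^\infty|\phi(x,t)|^2\frac{dt}t\Big)^{1/2}dx
\ls\int_\R\Big(\iint_{|x-y|<t}|\phi(y,t)|^2\frac{dy\,dt}{t^2}\Big)^{1/2}dx .
\]

\item[(C5)] If $U$ is harmonic on $\HH$ and $q>0$, then
\[
|U(y,t)|^q\le \frac{C_q}t\int_{|x-y|<t}\sup_{s>0}|U(x,s)|^q\,dx .
\]
This is the Hardy--Littlewood mean value inequality \cite[\S9]{FS} on the disc of radius $t/2$ about $(y,t)$. Composing with a functional that norms $U(y,t)$ extends it to Banach-valued $U$.

\item[(C6)] If $F\in L^2(\R)$ has spectrum in $[0,\infty)$, then $|p_t*F|^{1/2}\le p_t*|F|^{1/2}$ \cite[Ch.~II]{Gt}.
\end{enumerate}

The inequalities in (C3) and (C4) also hold over $\R_+$, with the cones $\Gamma(x)$. To see this, extend by zero to $y<0$, and note that for $x>0$ the part of the cone at $-x$ lying over $\R_+$ is contained in $\Gamma(x)$.

\subsection{The kernel estimate}
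The heat kernel of $S_\lz$ (see \cite{BDT}) can be written as
\begin{equation}\label{heat}
W^\lz_t(x,y)=\gamma_t(x-y)\,\omega_\lz\Big(\frac{xy}{2t^2}\Big),\qquad
\omega_\lz(z)=\sqrt{2\pi z}\,e^{-z}I_{\lz-1/2}(z).
\end{equation}
The subordination formula reads
\begin{equation}\label{sub}
P_t=\int_0^\infty W_{st}\,d\sigma(s),\qquad d\sigma(s)=\pi^{-1/2}s^{-2}e^{-1/(4s^2)}\,ds,
\end{equation}
and $\sigma$ is a probability measure. Since $\omega_1(z)=1-e^{-2z}$, we have $W^1_tf=\gamma_t*f_o$ and $P^1_tf=p_t*f_o$ on $\R_+$. So for all nine operators, in one or two variables,
\begin{equation}\label{odd}
\cG^1f\le\cG^ef_o\quad\text{on $\R_+$ or $\Q$, with equality for $g$ and $\cR$.}
\end{equation}
Moreover $\cG^ef_o$ is even in each variable. We compare a general $\lz$ with $\lz=1$. Put
\[
\varepsilon=\min(\lz,\tfrac14),\qquad\theta(r)=\min(r,1/r)^{\varepsilon},\qquad
\Theta_t(x,y)=\theta\Big(\frac yt\Big)\,\frac1t\Big(1+\frac{|x-y|}t\Big)^{-5/4}.
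\]
The factor $\theta$ is what matters, because
\begin{equation}\label{int}
\int_0^\infty\Theta_t(x,y)\,dx\le8\,\theta(y/t),\qquad\int_0^\infty\theta(y/t)\,\frac{dt}t=\frac2\varepsilon .
\end{equation}

\begin{lem}\label{kernel}
Let $T=W$ or $T=P$. The kernels of
\[
T^\lz_t-T^1_t,\qquad t\pa_t(T^\lz_t-T^1_t),\qquad t(A_\lz T^\lz_t-\pa_xT^1_t),
\]
and, if $\lz\ge1$, of $t\pa_x(T^\lz_t-T^1_t)$, are $O(\Theta_t(x,y))$.
\end{lem}

\begin{proof}
The power series of $I_\nu$ shows that $z^{-\lz}\omega_\lz(z)$ is entire. The asymptotic expansions of $I_\nu$ and $I_\nu'$ \cite[10.40.1, 10.40.3]{NIST} give $\omega_\lz=1+O(z^{-1})$ and $\omega_\lz'=O(z^{-2})$ at infinity. So $\delta=\omega_\lz-\omega_1$ and $\kappa=z\delta'-\lz\omega_\lz$ satisfy
\[
|\delta|+|z\delta'|\ls\theta(z),\qquad|\kappa|\ls\min(z,1),
\]
and also $|z\delta'|\ls\min(z,1)$ if $\lz\ge1$.

Let $T=W$. By homogeneity we may take $t=1$, so that $z=xy/2$. By \eqref{heat}, with $\gamma=\gamma_t(x-y)$, the four kernels are
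\[
\gamma\delta,\qquad(\pa_t\gamma)\delta-2\gamma z\delta',\qquad
(\pa_x\gamma)\delta+\gamma\kappa/x,\qquad(\pa_x\gamma)\delta+\gamma z\delta'/x .
\]
With $d=1+|x-y|$, each is at most a constant times
\[
d^2e^{-|x-y|^2/4}\,\big[\theta(xy)+\min(y,1/x)\big].
\]
It suffices to check that the bracket is $\ls d^2\theta(y)$. If $y\le1$, then $x\le d$ and the bracket is at most $(dy)^\varepsilon+y$. If $y>1$ and $x\ge y/2$, it is $\ls y^{-2\varepsilon}+y^{-1}$. If $y>1$ and $x<y/2$, then $d\ge y/2$ and it is at most $2y\le8d^2/y$.

For $T=P$ use \eqref{sub}, in which $t\pa_x$ and $tA_\lz$ produce an extra factor $1/s$. We have $\Theta_{st}\le(s^{1/2}+s^{-5/4})\Theta_t$, and $(1+1/s)(s^{1/2}+s^{-5/4})$ is $\sigma$-integrable.
\end{proof}

\subsection{Comparison of the operators}
For a function $f$ on $\R_+$ let
\[
E_tf(x)=\int_0^\infty\Theta_t(x,y)|f(y)|\,dy,\qquad\cE f=\int_0^\infty E_tf\,\frac{dt}t .
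\]
By \eqref{int}, $\|\cE f\|_1\ls\|f\|_1$.

\begin{cor}\label{compare}
For $f\in L^2(\R_+)$ and each of the nine operators $\cG$,
\[
\cG^\lz f\le\cG^1f+C\cE f,\qquad\cG^1f\le\cG^\lz f+C\cE f,\qquad|R_\lz f+\cH f_o|\le C\cE f
\]
almost everywhere on $\R_+$. For the maximal functions, $f$ may take values in a Banach space, and $C$ does not depend on that space.
\end{cor}

\begin{proof}
We have $E_tf(x')\approx E_sf(x)$ whenever $|x-x'|<t\le s\le2t$. Hence $\sup_tE_tf\ls\cE f$, and then $\int_0^\infty(E_tf)^2dt/t\ls(\cE f)^2$. The same bounds follow for the supremum over $\Gamma(x)$ and for the integral over $\Gamma(x)$ against $dy\,dt/t^2$. Lemma \ref{kernel} and the triangle inequality now give the first two assertions. By the spectral theorem,
\[
R_\lz f=\frac2{\sqrt\pi}\int_0^\infty tA_\lz W_t^\lz f\,\frac{dt}t,\qquad
-\cH f_o=\frac2{\sqrt\pi}\int_0^\infty t\pa_xW^1_tf\,\frac{dt}t ,
\]
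as improper integrals in $L^2(\R_+)$. Subtract and use Lemma \ref{kernel} again.
\end{proof}

The error $\cE f$ is therefore harmless for any operator that controls $\|f\|_1$. Maximal functions plainly do.

\begin{cor}\label{max}
Let $X$ be a Hilbert space or a finite-dimensional normed space, and let $F\in L^2(\R_+;X)$. For each maximal function $\cM$, with constants independent of $X$,
\[
\|\cM^\lz F\|_1\approx\|\cM^1F\|_1 .
\]
Furthermore $\|\cN^\lz_PF\|_1\ls\|\cR^\lz_PF\|_1$.
\end{cor}

\begin{proof}
Since $T_tF\to F$ in $L^2$ as $t\to0$, both $\cM^\lz F$ and $\cM^1F$ dominate $|F|$ almost everywhere. So the first assertion follows from Corollary \ref{compare}. It reduces the second to $\lz=1$. In that case use \eqref{odd}, the bound $\cN_P^eF_o\ls[M((\cR^e_PF_o)^{1/2})]^2$ given by (C5), and the $L^2$ boundedness of $M$.
\end{proof}

\section{Proof of the equivalences \eqref{key1}}\label{s3}

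\subsection{One variable}
We begin with a lower bound for $g_P$.

\begin{lem}\label{lower}
For $f\in L^2(\R_+)$ we have $\|f\|_1+\|R_\lz f\|_1\ls\|g_Pf\|_1$.
\end{lem}

\begin{proof}
Assume $g_Pf\in L^1$. Write $Q_t=t\pa_tP_t$ and $\psi(y,t)=(\int_t^\infty|Q_sf(y)|^2ds/s)^{1/2}$. Let $F(y)$ be the function $s\mapsto\pa_sP_sf(y)$, regarded as an element of $X=L^2(\R_+,s\,ds)$. Then $F\in L^2(\R_+;X)$, and the semigroup law gives
\[
|P_tF(y)|_X^2=\int_t^\infty(s-t)\,|\pa_sP_sf(y)|^2\,ds .
\]
This lies between $\frac12\psi(y,2t)^2$ and $g_Pf(y)^2$. So by Corollary \ref{max},
\begin{equation}\label{psi}
\int_0^\infty\sup_{(y,t)\in\Gamma(x)}\psi(y,2t)\,dx\ls\|\cN_PF\|_1\ls\|\cR_PF\|_1\le\|g_Pf\|_1 .
\end{equation}

Let $B$ be the identity or $R_\lz$, so that $BQ_t$ is $t\pa_tP_t$ or $-tA_\lz P_t$. Take $b\in L^2(\R_+)$ with $|b|\le1$, extend it by zero to $\R$, and put $\phi_t=(BQ_t)^*b$. Since $P^1_t(x,y)=p_t(x-y)-p_t(x+y)$, Lemma \ref{kernel} and \eqref{int} give
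\[
|\phi_t(y)|\ls|t\nabla(p_t*b)(y)|+|t\nabla(p_t*b)(-y)|+\theta(y/t).
\]
By (C3) and \eqref{int}, $|\phi_t(y)|^2dy\,dt/t$ is a Carleson measure of norm $\ls1$, and hence so is $|\phi_{2t}(y)|^2dy\,dt/t$. The spectral theorem gives $\langle Bf,b\rangle=4\iint Q_tf\,\overline{\phi_t}\,dy\,dt/t$. By the Cauchy--Schwarz inequality, with $0/0=0$,
\[
|\langle Bf,b\rangle|^2\le16\iint\frac{|Q_tf(y)|^2}{\psi(y,t)}\,\frac{dy\,dt}t\;
\iint\psi(y,2t)\,|\phi_{2t}(y)|^2\,\frac{dy\,dt}t .
\]
The first integral is $\iint(-2\pa_t\psi)\,dt\,dy=2\|g_Pf\|_1$. The second is $\ls\|g_Pf\|_1$ by (C3) and \eqref{psi}. Take the supremum over $b$.
\end{proof}

For every square function $\cG$ and $f\in L^2(\R_+)$ we now have the cycle
\begin{equation}\label{one}
\begin{aligned}
\|f\|_1+\|R_\lz f\|_1\ls\|g_Pf\|_1\ls\|\cG f\|_1
&\ls\|f\|_1+\|\cH f_o\|_1\\
&\ls\|f\|_1+\|R_\lz f\|_1 .
\end{aligned}
\end{equation}
The first inequality is Lemma \ref{lower}. For the second, $g_Pf\le g_hf$ by \eqref{sub} and Minkowski's inequality, $\|gf\|_1\ls\|Sf\|_1$ for either semigroup by (C4), and $S_Pf\le S_uf$. The third follows from Corollary \ref{compare}, \eqref{odd} and (C1). The fourth follows from Corollary \ref{compare}, as $\cH f_o$ is even.

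\subsection{Two variables}
The cycle \eqref{one} passes to products by the following standard lemma.

\begin{lem}\label{tensor}
Let $K,K'$ be separable Hilbert spaces, and let $B,B'$ be bounded linear maps from $L^2(\R_+)$ to $L^2(\R_+;K)$ and $L^2(\R_+;K')$. If $\|Bf\|_1\ls\|B'f\|_1$ for all $f\in L^2(\R_+)$, then $\|(B\otimes B)f\|_1\ls\|(B'\otimes B')f\|_1$ for all $f\in L^2(\Q)$.
\end{lem}

\begin{proof}
For independent random signs $\epsilon_k$ and vectors $a_k$ in a Hilbert space, Khintchine's inequality says that $\mathbb E|\sum\epsilon_ka_k|\approx(\sum|a_k|^2)^{1/2}$. Apply the hypothesis to $\sum_{k\le n}\epsilon_kf_k$, average, and let $n\to\infty$. This gives
\[
\Big\|\Big(\sum_k|Bf_k|^2\Big)^{1/2}\Big\|_1\ls\Big\|\Big(\sum_k|B'f_k|^2\Big)^{1/2}\Big\|_1 .
\]
For almost every $x_2$, take for $f_k$ the coordinates of $(I\otimes B)f(\cdot,x_2)$ in an orthonormal basis of $K$. Integration in $x_2$ yields $\|(B\otimes B)f\|_1\ls\|(B'\otimes B)f\|_1$. Now repeat the argument in the second variable.
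\end{proof}

\begin{proof}[Proof of \eqref{key1}]
Each one-variable square function has the form $|Bf(x)|_K$, and its product version is $|(B\otimes B)f(x)|_{K\otimes K}$. For $g$ take $Bf(x)=(t\pa_tT_tf(x))_{t>0}$ in $L^2(dt/t)$. For $S$ and $S_u$ take $\mathbf 1_{\Gamma(x)}\,t\pa_tT_tf$ and $\mathbf 1_{\Gamma(x)}\,t\nabla P_tf$ in $L^2(dy\,dt/t^2)$. These maps are bounded on $L^2$ by the spectral theorem. For $S_u$ one also uses $\|\varphi'\|_2\le\|S_\lz^{1/2}\varphi\|_2$, which holds because the potential is nonnegative when $\lz\ge1$. Up to constants, $\|f\|_{Riesz}$ and $\|f\|_o$ arise in the same way from the $\mathbb C^2$-valued maps $(f,R_\lz f)$ and $(f,\cH f_o|_{\R_+})$. So \eqref{key1} follows from \eqref{one} and Lemma \ref{tensor}.
\end{proof}

\section{Proof of the inequalities \eqref{key2}}\label{s4}

We proceed in three steps. The first removes $\lz$, and the other two take place on $\R^2$.

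\medskip
\noindent{\bf Step 1: $\|\cM^\lz f\|_1\approx\|\cM^1f\|_1$ for $f\in L^2(\Q)$.}
\smallskip

Fix $x_2$, and choose a dense sequence $(y^k,t^k)$ in $\Gamma(x_2)$, or in the vertical ray over $x_2$ if $\cM$ is radial. Apply Corollary \ref{max} with $X=\ell^\infty_n$ to
\[
F=\big((I\otimes T^\lz_{t^k})f(\cdot,y^k)\big)_{k\le n}.
\]
Let $n\to\infty$ and integrate in $x_2$. This shows that replacing $T^\lz\otimes T^\lz$ by $T^1\otimes T^\lz$ changes the $L^1$ norm of the maximal function by at most a constant factor. The same argument in the second variable replaces $T^1\otimes T^\lz$ by $T^1\otimes T^1$.

\medskip
\noindent{\bf Step 2: $\|\cM^ef\|_1\ls\sum_{j,k\in\{0,1\}}\|(\cH^j\otimes\cH^k)f\|_1$ for $f\in L^2(\R^2)$.}
\smallskip

First let $F\in L^2(\R)$ have spectrum in $[0,\infty)$. From (C6) and the inequality $p_t(y-\cdot)\ls(1+|x-y|/t)^2p_t(x-\cdot)$ we get, for all $x,y,t$,
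\[
|p_t*F(y)|\ls(1+|x-y|/t)^4\,\big[M(|F|^{1/2})(x)\big]^2 .
\]
The same bound holds for $\gamma_t*F$. Indeed $\gamma_t*F=\eta_t*p_t*F$, where $\eta_t=t^{-1}\eta(\cdot/t)$ and $\eta$ is the Schwartz function with $\widehat\eta(\xi)=e^{\xi-\xi^2}$. By conjugation, both bounds also hold if the spectrum is in $(-\infty,0]$.

If $F\in L^2(\R^2)$ has spectrum in a quadrant, apply these bounds in each variable in turn. We obtain $(\cM^eF)^{1/2}\ls M_1M_2(|F|^{1/2})$, and so $\|\cM^eF\|_1\ls\|F\|_1$. Finally, $f$ is the sum of the four functions $\frac14\big((I\pm i\cH)\otimes(I\pm i\cH)\big)f$, each of which has spectrum in a quadrant.

\medskip
\noindent{\bf Step 3: $\|g^e_Pf\|_1\ls\|\cR^e_Pf\|_1$ for $f\in L^2(\R^2)$.}
\smallskip

This inequality is classical \cite{GS,Me}, but it carries the two-parameter difficulty of the theorem, so we prove it. Write $z=(x,t)\in\HH$ and $d\mu=t\,dx\,dt$.

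\begin{lem}\label{green}
Let $U,Y,V$ be smooth functions of $(z,z')\in\HH\times\HH$ that are harmonic in $z$. Suppose that $U$ and $Y$ take values in Euclidean spaces and that $V>0$. For $\beta\ge0$, with all derivatives taken in $z$, put
\[
w=|Y|^2V^{-\beta},\qquad\rho=V^{-\beta/2}\big(|\nabla Y|+\beta|Y||\nabla V|/V\big).
\]
Then, for every positive Radon measure $\nu$ in the variable $z'$,
\[
\iint|\nabla U|^2w\,d\mu\,d\nu\le2\sup_{t>0}\iint|U|^2w\,dx\,d\nu+17\iint|U|^2\rho^2\,d\mu\,d\nu .
\]
\end{lem}

\begin{proof}
We have $|\nabla w|\le2w^{1/2}\rho$. Since $|Y|^2$ and $V^{-\beta}$ are subharmonic, $\Delta w\ge2\nabla|Y|^2\cdot\nabla V^{-\beta}\ge-\rho^2$. Hence $\Phi=|U|^2w$ satisfies
\begin{equation}\label{lap}
\Delta\Phi\ge2|\nabla U|^2w-8|U||\nabla U|w^{1/2}\rho-|U|^2\rho^2\ge|\nabla U|^2w-17|U|^2\rho^2 .
\end{equation}
We may assume that $L=\sup_t\iint\Phi\,dx\,d\nu$ is finite and that $\nu$ has compact support. Let $\tau(t)=\min(t-1/n,\,n-t)_+$. Then $0\le\tau\le t$, and $\tau''$ is at most the sum of the unit masses at $1/n$ and $n$. Let $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi(0)=1$. Integration by parts gives
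\[
\iiint\tau(t)\chi(x/r)\,\Delta\Phi\,dx\,dt\,d\nu\le(2+Cn^2r^{-2})L .
\]
Insert \eqref{lap}, let $r\to\infty$ and then $n\to\infty$, and use Fatou's lemma.
\end{proof}

We may assume that $0<\|\cR_P^ef\|_1<\infty$. Let $v=(\cR^e_Pf)^{1/4}\in L^4(\R^2)$. Let $u$ and $V$ be the double Poisson integrals of $f$ and $v$, which are functions of $(z_1,z_2)\in\HH\times\HH$. Then $V>0$, and (C5) with $q=1/4$, applied in each variable, gives
\begin{equation}\label{dom}
|u|\ls V^4 .
\end{equation}
Also $V^*=\sup_{t_1,t_2}V\ls M_1M_2v$, so $\|V^*\|_4\ls\|v\|_4$. For $\Psi\ge0$ on $\HH\times\HH$ write
\begin{gather*}
J[\Psi]=\iint\Psi\,d\mu(z_1)\,d\mu(z_2),\\
J_1[\Psi]=\sup_{t_2}\iint\Psi\,d\mu(z_1)\,dx_2,\qquad
J_2[\Psi]=\sup_{t_1}\iint\Psi\,dx_1\,d\mu(z_2).
\end{gather*}
Let $\nabla_j$ be the gradient in $z_j$. By $V\le V^*$ and the Cauchy--Schwarz inequality,
\[
\|g^e_Pf\|_1\le\|V^*\|_4^2\;J\big[|\nabla_1\nabla_2u|^2V^{-4}\big]^{1/2}.
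\]
As $\|v\|_4^4=\|\cR^e_Pf\|_1$, it suffices to prove that
\begin{equation}\label{goal}
J\big[|\nabla_1\nabla_2u|^2V^{-4}\big]\ls\|v\|_4^4 .
\end{equation}

We start from
\begin{equation}\label{base}
J_1\big[V^2|\nabla_1V|^2\big]+J_2\big[V^2|\nabla_2V|^2\big]+J\big[V^2|\nabla_1\nabla_2V|^2\big]\ls\|v\|_4^4 .
\end{equation}
To see this, bound the factor $V^2$ by $(V^*)^2$, use the Cauchy--Schwarz inequality in $x$, and apply (C2) in one variable or in both in succession.

Now use Lemma \ref{green} four times. In the variable $z_2$ take $(U,Y,\beta)$ to be $(V,\nabla_1V,0)$, then $(u,\nabla_1V,6)$, then $(u,1,4)$. In the variable $z_1$ take it to be $(\nabla_2u,1,4)$. In the third application $\nu$ is Lebesgue measure on a horizontal line, and in the others $\nu=\mu$. After replacing $|u|^2$ by $V^8$ on the right, as \eqref{dom} allows, we obtain
\begin{align*}
J\big[|\nabla_2V|^2|\nabla_1V|^2\big]
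&\ls J_1\big[V^2|\nabla_1V|^2\big]+J\big[V^2|\nabla_1\nabla_2V|^2\big],\\
J\big[|\nabla_2u|^2|\nabla_1V|^2V^{-6}\big]
&\ls J_1\big[V^2|\nabla_1V|^2\big]+J\big[V^2|\nabla_1\nabla_2V|^2\big]+J\big[|\nabla_2V|^2|\nabla_1V|^2\big],\\
J_2\big[|\nabla_2u|^2V^{-4}\big]
&\ls\|V^*\|_4^4+J_2\big[V^2|\nabla_2V|^2\big],\\
J\big[|\nabla_1\nabla_2u|^2V^{-4}\big]
&\ls J_2\big[|\nabla_2u|^2V^{-4}\big]+J\big[|\nabla_2u|^2|\nabla_1V|^2V^{-6}\big].
\end{align*}
Each right-hand side is $\ls\|v\|_4^4$ by \eqref{base} and the lines above it. The last line therefore gives \eqref{goal}, and Step 3 is complete.

\begin{proof}[Proof of \eqref{key2}]
By \eqref{sub}, $\cR_Pf\le\cR_hf$, so $\cR_P$ is the smallest of the four maximal functions. Using \eqref{key1} with $\lz=1$, and then Steps 3 and 2 for $f_o$ together with \eqref{odd}, we get
\[
\|f\|_o\ls\|g_P^1f\|_1\ls\|\cR^1_Pf\|_1\le\|\cM^1f\|_1\ls\|f\|_o .
\]
Step 1 replaces $\cM^1$ by $\cM^\lz$. This proves \eqref{key2}, and with it Theorem \ref{main}.
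\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s5}

For $f\in L^1(\Q)$, the condition $\|f\|_o<\infty$ means that the product of $\widehat{f_o}$ with the multiplier of each $\cH^j\otimes\cH^k$ is the Fourier transform of an integrable function. Since $L^1$ convergence implies uniform convergence of Fourier transforms, $H^1_o(\Q)$ is complete. Convolution with $p_t\otimes p_t$ preserves oddness, commutes with these multipliers, maps $L^1$ into $L^2$, and tends strongly to the identity on $L^1$ as $t\to0$. Hence $H^1_o(\Q)\cap L^2(\Q)$ is dense in $H^1_o(\Q)$. By Theorem \ref{main}, $H^1_o(\Q)$ is therefore the completion that defines each of the spaces $H^1_\cG(\Q)$ and $H^1_{Riesz}(\Q)$. \qed

\begin{thebibliography}{99}

\bibitem{AHM} P. Auscher, S. Hofmann and J. M. Martell, \emph{Vertical versus conical square functions}, Trans. Amer. Math. Soc. 364 (2012), 5469--5489.

\bibitem{BCFR} J. J. Betancor, A. Chicco Ruiz, J. C. Fari\~na and L. Rodr\'iguez-Mesa, \emph{Maximal operators, Riesz transforms and Littlewood--Paley functions associated with Bessel operators on BMO}, J. Math. Anal. Appl. 363 (2010), 310--326.

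\bibitem{BDLWY} J. J. Betancor, X. T. Duong, J. Li, B. D. Wick and D. Yang, \emph{Product Hardy, BMO spaces and iterated commutators associated with Bessel Schr\"odinger operators}, arXiv:1701.05161.

\bibitem{BDT} J. J. Betancor, J. Dziuba\'nski and J. L. Torrea, \emph{On Hardy spaces associated with Bessel operators}, J. Anal. Math. 107 (2009), 195--219.

\bibitem{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. 112 (1980), 179--201.

\bibitem{CFLY} M. G. Cowling, Z. Fan, J. Li and L. Yan, \emph{Characterizations of product Hardy spaces on stratified groups by singular integrals and maximal functions}, arXiv:2210.01265.

\bibitem{DHL} X. T. Duong, G. Hu and J. Li, \emph{Equivalence of Littlewood--Paley square function and area function characterizations of weighted product Hardy spaces associated to operators}, arXiv:1706.05803.

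\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{Gt} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Ga} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{GKP} A. G. Georgiadis, G. Kyriazis and P. Petrushev, \emph{Spaces of distributions on product metric spaces associated with operators}, arXiv:2312.16718.

\bibitem{GS} R. F. Gundy and E. M. Stein, \emph{$H^p$ theory for the poly-disc}, Proc. Nat. Acad. Sci. U.S.A. 76 (1979), 1026--1029.

\bibitem{He} A. Hejna-{\L}y\.zwa, \emph{Fefferman--Chang-type atomic decompositions for product Hardy spaces associated with Schr\"odinger operators}, arXiv:2610.30459.

\bibitem{LLSY} J. Li, W. Li, L. Song and L. Yan, \emph{Fefferman--Stein type inequalities via area and maximal functions for Schr\"odinger operators with applications}, arXiv:2609.08193.

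\bibitem{LLWW} J. Li, C.-W. Liang, B. D. Wick and L. Wu, \emph{Fefferman--Stein distribution inequalities on products of spaces of homogeneous type}, arXiv:2612.33986.

\bibitem{MM} M.-P. Malliavin and P. Malliavin, \emph{Int\'egrales de Lusin--Calder\'on pour les fonctions biharmoniques}, Bull. Sci. Math. 101 (1977), 357--384.

\bibitem{Me} K. G. Merryfield, \emph{On the area integral, Carleson measures and $H^p$ in the polydisc}, Indiana Univ. Math. J. 34 (1985), 663--685.

\bibitem{MS} B. Muckenhoupt and E. M. Stein, \emph{Classical expansions and their relation to conjugate harmonic functions}, Trans. Amer. Math. Soc. 118 (1965), 17--92.

\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{St1} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

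\bibitem{St2} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tr} S. Treil, \emph{$H^1$ and dyadic $H^1$}, arXiv:0809.3288.

\end{thebibliography}

\end{document}
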